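\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}{\mathbf V}
\newcommand{\B}{\mathbf B}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}

\begin{document}
\title{What one random real can add}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single random real can force Martin's axiom for
$\sigma$-centered posets over a model of $\mathfrak s=\aleph_1<\mathfrak c$,
that it can bring the ultrafilter number down to $\aleph_1$ from an
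arbitrarily large value, and that it can add a Q-point to a model in which
there are no rapid filters.
\end{abstract}
\maketitle

\section{Introduction}

All filters are proper and contain the cofinite sets. A set $T$ \emph{splits}
$Z$ if $Z\cap T$ and $Z\setminus T$ are both infinite. We consider the
following cardinals.
\begin{enumerate}
\item $\mathfrak p$ is the least size of a filter base on $\omega$ with no
infinite pseudo-intersection.
\item $\mathfrak s$ is the least size of a family that contains, for each
infinite $Z\subseteq\omega$, a set splitting $Z$.
\item $\mathfrak r$ is the least size of a family of infinite subsets of
$\omega$ which are not all split by one set.
\item $\mathfrak u$ is the least size of a base of an ultrafilter on $\omega$.
\end{enumerate}
Let $\mathfrak h$ be the distributivity number and $\mathfrak d$ the dominating
number. Then $\aleph_1\le\mathfrak p\le\mathfrak h\le\mathfrak s$ and
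$\mathfrak r\le\mathfrak u$; see \cite{Blass}. By Bell's theorem \cite{Bell},
$\MA(\sigma\text{-centered})$ is equivalent to $\mathfrak p=\mathfrak c$.

A filter is \emph{rapid} if for every $g\in\omega^\omega$ it has a member $X$
with $|X\cap g(n)|\le n$ for all $n$. An ultrafilter is a \emph{Q-point} if for
every partition of $\omega$ into finite intervals it has a member that meets
each interval at most once. It is a \emph{P-point} if any countably many of its
members have a pseudo-intersection in it. Q-points are rapid, and Miller
\cite{Miller} proved that there may be no rapid filters.

Let $\mu$ be the usual measure on $2^\omega$, let $\N$ be its null ideal, and
let $\B$ be the measure algebra. We begin with what is known about $\V^\B$.

\begin{theorem}\label{known}\
\begin{enumerate}
\item The cardinals of Cicho\'n's diagram other than $\mathsf{cov}(\N)$ and
$\mathsf{non}(\N)$ are the same in $\V$ and in $\V^\B$. These two can change.
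\item $\MA_{\aleph_1}$ fails in $\V^\B$, but $\B$ preserves
$\MA(\sigma\text{-linked})$.
\item Over the Mathias model, $\B$ lowers $\mathfrak h$ and $\mathfrak s$ to
$\aleph_1$.
\item There is a model over which adding random reals produces no rapid filter.
\item If there is a rapid filter, then some filter has no rapid extension in
$\V$ but has one in $\V^\B$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) combines work of Pawlikowski \cite{Paw} and of Bartoszy\'nski,
Ros{\l}anowski and Shelah \cite{BRS}, and (5) is from \cite{BRS}. Part (2) is
due to Kunen; see \cite{Roitman}. It is shown in \cite{BRS2} that
$\mathsf{non}(\N)$ of $\V^\B$ is at most the size of any ground model set that
is not of strong measure zero. This gives (3), as
$\mathfrak s\le\mathsf{non}(\N)$. Part (4) is due to Judah and Shelah \cite{JS}.
\end{proof}

None of these results says whether a random real can \emph{create} a form of
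Martin's axiom, or a kind of ultrafilter that was absent before. In particular,
(5) presupposes a rapid filter. We prove that it can do both.

\begin{theorem}\label{mainA}
Let $\kappa>\aleph_1$ satisfy $\kappa^{<\kappa}=\kappa$. Each of the following
holds in some ccc extension.
\begin{enumerate}
\item $\mathfrak s=\aleph_1$, $\mathfrak c=\kappa$, and $\B$ forces
$\MA(\sigma\text{-centered})$.
\item $\mathfrak r=\mathfrak c=\kappa$, and $\B$ forces $\mathfrak u=\aleph_1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mainB}
It is consistent that there are no rapid filters and $\B$ forces that there is
a Q-point.
\end{theorem}

Thus one random real can raise $\mathfrak p$, $\mathfrak h$ and $\mathfrak s$
from $\aleph_1$ to the continuum, and can lower $\mathfrak r$ and $\mathfrak u$
from the continuum to $\aleph_1$. We know of no earlier example in which any of
these five cardinals moves in the indicated direction. Theorem~\ref{mainB} shows
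that Theorem~\ref{known}(4) depends on the particular model.

Theorem~\ref{mainA} is proved in Section~2. As in \cite{BRS}, we use a
$\sigma$-centered forcing to add a $\B$-name for the object we want. The
preservation property that we need comes from Baumgartner and Dordal \cite{BD}
and Brendle and Hru\v s\'ak \cite{BH}. Theorem~\ref{mainB} is proved in
Sections~3 and~4. Its model has exactly two near-coherence classes of
ultrafilters. Blass and Shelah \cite{BS3} showed that the Miller model has one
class, and Mildenberger \cite{Mild} constructed models with two and with three.
We have to prescribe the second class in advance, and to do so we replace
countable support by a different kind of limit.

Stronger conditions are smaller. We use the following standard facts
(see \cite{BJ}).

\begin{lemma}\label{borel}
Let $r$ be random over $\V$.
\begin{enumerate}
\item Every sequence of subsets of $\omega$ in $\V[r]$ has the form
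$\langle A_\xi(r):\xi<\lambda\rangle$ for a sequence of Borel functions
$A_\xi:2^\omega\to\mathcal P(\omega)$ coded in $\V$.
\item $\B$ forces $\dot r$ into a ground model Borel set if and only if that
set has measure one.
\item Every function in $\omega^\omega\cap\V[r]$ is dominated by one from $\V$.
\end{enumerate}
\end{lemma}

\section{Martin's axiom}

This section contains the proof of Theorem~\ref{mainA}. We have to diagonalize
filters of $\V^\B$ while keeping the splitting families of $\V$.

\begin{definition}
A forcing notion \emph{preserves hitting} if for every name $\dot Z$ for an
infinite subset of $\omega$ there is a countable family $\mathcal H$ of infinite
sets with the following property: if a ground model set $T$ has infinite
intersection with each member of $\mathcal H$, then $T\cap\dot Z$ is forced to
be infinite.

A nonempty family $\mathcal A$ of Borel functions
$2^\omega\to\mathcal P(\omega)$ is \emph{centered} if, whenever
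$A_1,\dots,A_n\in\mathcal A$, the set $A_1(z)\cap\dots\cap A_n(z)$ is infinite
for almost every $z$.
\end{definition}

\begin{theorem}\label{centered}
For every centered family $\mathcal A$ there is a forcing notion
$P_{\mathcal A}$ such that
\begin{enumerate}
\item $P_{\mathcal A}$ is $\sigma$-centered and has size at most $\mathfrak c$,
\item $P_{\mathcal A}$ adds a Borel function $S$ such that, for each
$A\in\mathcal A$ and almost every $z$, the set $S(z)$ is infinite and
$S(z)\subseteq^*A(z)$,
\item $P_{\mathcal A}$ preserves hitting.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be the countable set of continuous functions $2^\omega\to\omega$. For
$A\in\mathcal A$ and $n\in\omega$ put
$$D(A,n)=\bigl\{x\in D:\mu\{z:x(z)\in A(z)\setminus n\}>1-2^{-n}\bigr\}.$$
A measurable function into $\omega$ agrees with a continuous one outside a set
of arbitrarily small measure. Applying this to
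$z\mapsto\min(A_1(z)\cap\dots\cap A_j(z)\setminus n)$, we see that the sets
$D(A,n)$ have the finite intersection property. Fix an ultrafilter $\mathcal U$
on $D$ containing them.

The forcing is a Laver-type forcing for $\mathcal U$ in which the generic
sequence may make mistakes, at a price. For $t\in D^{<\omega}$ let
$w_t=1/(|t|+1)$. For $h:D^{<\omega}\to\mathcal U$ and $s\subseteq t$ let
$$c_h(s,t)=\sum\{w_{t\rest n}:|s|\le n<|t|,\ t(n)\notin h(t\rest n)\}.$$
A condition is a triple $(s,h,\varepsilon)$, where $s\in D^{<\omega}$ is its
\emph{stem}, $h:D^{<\omega}\to\mathcal U$, and $\varepsilon$ is a positive
rational. We put $(t,h',\varepsilon')\le(s,h,\varepsilon)$ if
$$s\subseteq t,\qquad h'(u)\subseteq h(u)\text{ for all }u,\qquad
c_h(s,t)+\varepsilon'\le\varepsilon .$$
This relation is transitive, because $c_h\le c_{h'}$. Finitely many conditions
with the same stem have a common extension, so (1) holds. A stem can always be
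lengthened at no cost, so the generic stems form a sequence
$\langle x_n:n\in\omega\rangle$.

To prove (2), let $n_j(z)\in[2^j,2^{j+1})$ be the number whose binary digits
after the leading one are $z(0),\dots,z(j-1)$, and put
$$S(z)=\{x_{n_j(z)}(z):j\in\omega\}.$$
Fix $A\in\mathcal A$ and let $e=\{n:x_n\notin D(A,n)\}$. Densely many conditions
satisfy $h(t)\subseteq D(A,|t|)$ for all $t$. Hence
$\sum_{n\in e}1/(n+1)<\infty$, and so
$$\sum_j\mu\{z:n_j(z)\in e\}=\sum_j2^{-j}\,|e\cap[2^j,2^{j+1})|<\infty .$$
By the Borel--Cantelli lemma, almost every $z$ has two properties:
$n_j(z)\notin e$ for all but finitely many $j$, and $x_n(z)\in A(z)\setminus n$
for all but finitely many $n\notin e$. This gives (2).

To prove (3), let $\dot Z$ be a name for an infinite set. For
$t\in D^{<\omega}$ and rational $\rho>0$ put
$$R(t,\rho)=\{a\in\omega:\text{no condition of the form }(t,h,\rho)
\text{ forces }a\notin\dot Z\}.$$
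Three facts follow directly from the definition of the order.
\begin{itemize}
\item[(a)] $R(t\conc x,\rho)\subseteq R(t,\rho+w_t)$ for every $x\in D$.
\item[(b)] If $\{x:a\in R(t\conc x,\rho)\}\in\mathcal U$, then $a\in R(t,\rho)$.
\item[(c)] If a condition with stem $t$ forces $a\in\dot Z$, then
$a\in R(t,\rho)$.
\end{itemize}
Let $\mathcal H$ consist of those sets $R(t,\rho)$ that are infinite. Suppose
that $T$ has infinite intersection with each of them, and that
$p=(s,h,2\delta)$ forces $T\cap\dot Z\subseteq k$. We may assume
$w_s\le\delta$. If $t\supseteq s$ and $c_h(s,t)+\rho\le2\delta$, then
$(t,h,\rho)\le p$, and so $R(t,\rho)\cap T\subseteq k$. Therefore
\begin{equation}\label{finite}
c_h(s,t)+\rho\le2\delta\quad\Longrightarrow\quad R(t,\rho)\text{ is finite.}
\end{equation}

Choose $m$ with $R(s,\delta)\subseteq m$. We define $h'(t)\subseteq h(t)$ by
recursion on $t\supseteq s$ so that, with $\rho_t=\delta-c_{h'}(s,t)$,
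\begin{equation}\label{inv}
\rho_t>0\quad\Longrightarrow\quad R(t,\rho_t)\subseteq m .
\end{equation}
Suppose that $\rho_t>0$ and that \eqref{inv} holds at $t$. We have
$c_h(s,t)+\rho_t+w_t\le2\delta$, so $R(t,\rho_t+w_t)$ is finite by
\eqref{finite}. By (a) this finite set includes every $R(t\conc x,\rho_t)$. It
follows from (b) that
$$h'(t)=\{x\in h(t):R(t\conc x,\rho_t)\subseteq m\}$$
belongs to $\mathcal U$. If $x\in h'(t)$, then \eqref{inv} clearly holds at
$t\conc x$. If $x\notin h'(t)$, then $\rho_{t\conc x}+w_t=\rho_t$, and
\eqref{inv} holds at $t\conc x$ by (a). At all other nodes let $h'=h$.

The stem $t$ of any extension of $(s,h',\delta)$ has $\rho_t>0$. By (c) and
\eqref{inv}, the condition $(s,h',\delta)$ forces $\dot Z\subseteq m$. This is a
contradiction.
\end{proof}

The next lemma is known \cite{BD,BH}; we include the short proof.

\begin{lemma}\label{fs}
A finite support iteration of ccc forcings that preserve hitting preserves
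hitting.
\end{lemma}
\begin{proof}
At a successor step, apply the induction hypothesis to names for the members of
the family $\mathcal H$ supplied by the last iterand. At a limit of uncountable
cofinality, $\dot Z$ is a name for an initial segment of the iteration.

Suppose that the length is $\sup_n\alpha_n$. Let $\dot Z_n$ be the
$P_{\alpha_n}$-name for the infinite set of those $a$ that some condition of the
remaining iteration forces into $\dot Z$. Let $\mathcal H$ be the union of the
families for the names $\dot Z_n$, and let $T$ meet each member of $\mathcal H$
in an infinite set. Any condition lies in some $P_{\alpha_n}$ and forces
$T\cap\dot Z_n$ to be infinite. It therefore has extensions forcing arbitrarily
large elements of $T$ into $\dot Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
In both parts we add Cohen reals $c_\xi\subseteq\omega$ for $\xi<\lambda$, and
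then iterate forcings $P_{\mathcal A}$ with finite support. In the final model,
\begin{equation}\label{split}
\text{each infinite }Z\subseteq\omega\text{ is split by all but countably many
of the }c_\xi .
\end{equation}
Indeed, Lemma~\ref{fs} gives a family $\mathcal H$ for a name of $Z$ in the
Cohen extension. This family depends on countably many of the Cohen reals. Every
other $c_\xi$, as well as its complement, meets each member of $\mathcal H$ in
an infinite set.

(1) Let $\lambda=\aleph_1$, and iterate for $\kappa$ steps. By the usual
bookkeeping we arrange that every centered family of size less than $\kappa$ in
the final model is used at some stage. Then $\mathfrak c=\kappa$, and
$\mathfrak s=\aleph_1$ by \eqref{split}. Let $r$ be random over this model, and
consider a filter base $\{A_\xi(r):\xi<\theta\}$ with $\theta<\kappa$. Some
Borel set containing $r$ forces that this is a filter base. After redefining
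$A_\xi(z)=\omega$ outside that set, the functions $A_\xi$ form a centered
family. If $S$ is the function added for this family, then $S(r)$ is an infinite
pseudo-intersection. So $\mathfrak p=\mathfrak c=\kappa$ holds in the extension
by $r$.

(2) Let $\lambda=\kappa$, and iterate for $\omega_1$ steps, adding functions
$S_\alpha$. At stage $\alpha$ choose a $\B$-name $\dot W_\alpha$ for an
ultrafilter containing $S_\beta(\dot r)$ for all $\beta<\alpha$. Let
$\mathcal A$ consist of all Borel functions $A$ for which $A(\dot r)$ is forced
to lie in $\dot W_\alpha$. Thus $S_\alpha(z)\subseteq^*S_\beta(z)$ almost
everywhere for $\beta<\alpha$, and the construction can continue. In the final
model $\mathfrak r=\mathfrak c=\kappa$, by \eqref{split}.

Every Borel function $X:2^\omega\to\mathcal P(\omega)$ of the final model is
coded at some stage $\alpha$. The family used at that stage contains a function
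whose value at each $z$ is either $X(z)$ or $\omega\setminus X(z)$. Hence, for
$r$ random over the final model, $S_\alpha(r)$ is almost included in $X(r)$ or
in its complement. So the sets $S_\alpha(r)$ generate an ultrafilter.
\end{proof}

Part (1) of the theorem does not extend to $\sigma$-linked posets.

\begin{proposition}
If $\B$ forces $\MA(\sigma\text{-linked})$, then $\mathfrak p=\mathfrak c$ holds
in $\V$.
\end{proposition}
\begin{proof}
We have $\mathsf{add}(\N)=\mathfrak c$ in $\V^\B$, and hence in $\V$ by
Theorem~\ref{known}(1). Given a filter base in $\V$ of size less than
$\mathfrak c$, let $S(\dot r)$ name an infinite pseudo-intersection. For each $A$
in the base, the set of $z$ for which $S(z)$ is infinite and almost included in
$A$ has measure one. These sets have a common point.
\end{proof}

The forcing of Theorem~\ref{centered} makes sense for any ultrafilter on
$D=\omega$. Iterating it gives a model of $\mathfrak s=\aleph_1$ in which every
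filter with fewer than $\kappa$ generators admits an $f\in\omega^\omega$ such
that $\sum_{f(n)\notin A}1/(n+1)<\infty$ for all its members $A$. Variants of
$\mathfrak p$ of this kind were studied in \cite{BNP,BNF}.

\section{Rapid filters}

Here we derive Theorem~\ref{mainB} from an iteration theorem, which is proved in
the next section.

A \emph{partition} will always be a partition of $\omega$ into finite intervals,
and $J(a)$ is the interval of $J$ that contains $a$. Two sets are
\emph{$J$-separated} if no interval of $J$ meets both. Ultrafilters $W$ and $W'$
are \emph{nearly coherent} \cite{NCF} if, for some partition $J$, no member of
$W$ is $J$-separated from a member of $W'$. In that case
$\bigcup_{a\in C}J(a)\in W'$ for every $C\in W$. Consequently:
\begin{itemize}
\item[$(\dagger)$] if $W$ is rapid and $J$ witnesses that $W$ and $W'$ are
nearly coherent, then for every $g\in\omega^\omega$ there is $X\in W'$ such that
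$X\cap g(n)$ meets at most $n$ intervals of $J$, for all $n$.
\end{itemize}

\begin{definition}
Let $\F$ be a filter in an inner model $M$. A family $\mathcal P$ of finite sets
is \emph{unavoidable} for $\F$ if every member of $\F$ includes a member of
$\mathcal P$. A set $X\subseteq\omega$, not necessarily in $M$, is \emph{full
over} $(M,\F)$ if it includes a member of every $\mathcal P\in M$ that is
unavoidable for $\F$.
\end{definition}

\begin{theorem}\label{iteration}
Assume $\CH$, and let $E$ and $U$ be P-points that are not nearly coherent.
There is a proper $\aleph_2$-cc extension $\V^*$ in which
\begin{enumerate}
\item $\mathfrak d=\aleph_2$, and $E$ generates an ultrafilter,
\item $U$ extends to an ultrafilter $U^*$ that is not nearly coherent with $E$
and whose members are full over $(\V,U)$,
\item every ultrafilter is nearly coherent with $E$ or with $U^*$.
\end{enumerate}
\end{theorem}

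We apply this theorem to the following ultrafilter. The idea of choosing one
point at random from each of a sequence of blocks is taken from the proof of
Theorem~\ref{known}(5) in \cite{BRS}. Here it is used at every scale.

\begin{lemma}\label{ground}
Assume $\CH$. There are a P-point $U$ and Borel functions
$S_\xi:2^\omega\to\mathcal P(\omega)$, for $\xi<\omega_1$, such that
\begin{enumerate}
\item $S_\eta(z)\subseteq^*S_\xi(z)$ whenever $\xi<\eta$,
\item if $A\in U$ and $\xi<\omega_1$, then $A\cap S_\xi(z)$ is infinite for
almost every $z$,
\item for every partition $I$ there is $\xi$ such that each $S_\xi(z)$ meets
each interval of $I$ at most once,
\item for every partition $I$ there is $g\in\omega^\omega$ such that for each
$A\in U$ and some $n$, the set $A\cap g(n)$ meets more than $n$ intervals of
$I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $S:2^\omega\to\mathcal P(\omega)$ write $S[a]=\{z:a\in S(z)\}$. Call $S$
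\emph{local} if each $S[a]$ is clopen and each coordinate affects $S[a]$ for
only finitely many $a$. Constant functions are local, and so are finite
intersections of local functions. By the zero-one law, a local function is
almost everywhere infinite or almost everywhere finite.

List the subsets of $\omega$ as $X_\xi$ and the partitions as $I_\xi$, for
$\xi<\omega_1$. We construct local, almost everywhere infinite functions $S_\xi$
such that, when $\xi<\eta$, we have $S_\eta[a]\subseteq S_\xi[a]$ for all but
finitely many $a$. This gives (1).

At stage $\eta$, list the earlier functions and the constant function $\omega$
in type $\omega$, allowing repetitions. Let $T_n$ be the intersection of the
first $n+1$ of them. By the zero-one law there is
$X\in\{X_\eta,\omega\setminus X_\eta\}$ such that every $T_n(z)\cap X$ is
infinite almost everywhere. Choose successive finite sets $F_n\subseteq X$ so
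that
\begin{itemize}
\item no interval of $I_\eta$ meets two of them,
\item for $a\in F_n$, the set $T_n[a]$ does not depend on the first $n$
coordinates,
\item with probability greater than $1-2^{-n}$, the set $T_n(z)\cap F_n$ meets
at least $2^n$ intervals of $I_\eta$.
\end{itemize}
When this last event occurs, choose uniformly one of the first $2^n$ intervals
met. To make the choice, use $n$ coordinates of $z$ that lie above $n$ and
affect no $T_n[a]$ with $a\in F_n$. Put the least point of $T_n(z)\cap F_n$ in
the chosen interval into $S_\eta(z)$. No other points are put into $S_\eta(z)$.
Then $S_\eta$ meets the inductive requirements and witnesses (3) for $I_\eta$.

The sets $A_\xi=\{a:S_\xi[a]\ne\emptyset\}$ are $\subseteq^*$-decreasing, and
$A_\xi$ is included in $X_\xi$ or disjoint from it. So they generate a P-point
$U$. Given $A\in U$ and $\xi$, take $\eta>\xi$ with $A_\eta\subseteq^*A$. Then
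$S_\eta(z)\subseteq^*A\cap S_\xi(z)$, which proves (2).

Finally, an interval of $I_\eta$ that meets $F_n$ meets $S_\eta(z)$ with
probability at most $2^{-n}$. If $A\cap F_n$ met at most $n$ intervals of
$I_\eta$ for every $n$, then $A\cap S_\eta(z)$ would be finite almost
everywhere. By (2), the function $g(n)=\max F_n+1$ witnesses (4) for $I_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
Assume $\CH$, take $U$ and the functions $S_\xi$ from Lemma~\ref{ground}, and
let $E$ be a rapid P-point. By $(\dagger)$ and Lemma~\ref{ground}(4), $E$ and
$U$ are not nearly coherent. Let $\V^*$ and $U^*$ be given by
Theorem~\ref{iteration}. We first observe:
\begin{itemize}
\item[$(\ddagger)$] for every partition $J\in\V^*$ there are a partition
$I\in\V$ and a set $Y\in U^*$ such that $J(a)\subseteq I(a)$ for all $a\in Y$.
\end{itemize}
To see this, take $J$-separated sets $B\in E$ and $Y\in U^*$, with $B\in\V$, and
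let the intervals of $I$ begin at $0$ and at the points of $B$.

\emph{There are no rapid filters in $\V^*$.} Otherwise there is a rapid
ultrafilter, and some partition $J$ witnesses that it is nearly coherent with
$E$ or with $U^*$.

In the first case, for $B\in E$ let $f_B(n)$ be the least point of $B$ in the
$(n+1)$st interval of $J$ that $B$ meets. By $(\dagger)$, the $\aleph_1$
functions $f_B$ form a dominating family. This contradicts
$\mathfrak d=\aleph_2$.

In the second case, take $I$ and $Y$ from $(\ddagger)$, and take $g$ for $I$
from Lemma~\ref{ground}(4). By $(\dagger)$ there is $X\subseteq Y$ in $U^*$ such
that $X\cap g(n)$ meets at most $n$ intervals of $J$, for all $n$. Consider the
finite sets $F$ such that, for some $n$, we have $F\subseteq g(n)$ and $F$ meets
more than $n$ intervals of $I$. This family lies in $\V$ and is unavoidable for
$U$, so $X$ includes such an $F$. But points of $Y$ in different intervals of
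$I$ lie in different intervals of $J$. This is a contradiction.

\emph{There is a Q-point in $\V^*[r]$, for $r$ random over $\V^*$.} Fix $\xi$
and $k$. By Lemma~\ref{ground}(2), the family of finite
$F\subseteq\omega\setminus k$ such that
$$\mu\{z:F\cap S_\xi(z)\ne\emptyset\}>1-2^{-k}$$
is unavoidable for $U$. Each $Y\in U^*$ includes such an $F$ for every $k$, so
$Y\cap S_\xi(z)$ is infinite almost everywhere. By Lemma~\ref{ground}(1), there
is therefore an ultrafilter $W\in\V^*[r]$ that extends $U^*$ and contains every
$S_\xi(r)$.

Let $K\in\V^*[r]$ be a partition. By Lemma~\ref{borel}(3) there is a partition
$J\in\V^*$ each of whose intervals includes an interval of $K$. Take $I$ and $Y$
from $(\ddagger)$, and take $\xi$ for $I$ from Lemma~\ref{ground}(3). Then
$Y\cap S_\xi(r)\in W$ meets each interval of $J$ at most once, and hence each
interval of $K$ at most twice. It is the union of two sets that meet each
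interval of $K$ at most once, and one of them is in $W$.
\end{proof}

\section{The iteration}

It remains to prove Theorem~\ref{iteration}. The iterands are Miller trees that
carry a promise that a certain set will be full, in the general spirit of the
promises of \cite{Shelah}. At limits of countable cofinality the conditions
carry a similar promise about infinitely many coordinates at once. The
preservation of $E$ adapts the argument of Blass and Shelah \cite{BS}.

We start with some properties of full sets. Fullness passes to supersets and
survives the removal of finitely many points. A set that is full over $(M,\F)$
meets every set in $M$ that meets all members of $\F$. Fullness is also
transitive: if $X$ is full over $(M',\F')$ and all members of $\F'$ are full
over $(M,\F)$, where $M\subseteq M'$, then $X$ is full over $(M,\F)$.

\begin{lemma}\label{full}
Let $\F\in\V$ be a filter. Consider a forcing extension of $\V$, and let
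``full'' mean full over $(\V,\F)$.
\begin{enumerate}
\item A condition $p$ forces $\dot X$ to be full if and only if for each $r\le p$
there is $A\in\F$ such that, for every $m$, some extension of $r$ forces
$A\cap m\subseteq\dot X$.
\item Suppose that $\Omega\in\V$ and that $\F$ induces an ultrafilter on
$\Omega$. If $X$ is full and $Z\subseteq\Omega$, then $X\setminus Z$ or
$X\setminus(\Omega\setminus Z)$ is full.
\item Suppose that $\F$ is the intersection of two P-points, and that $p$ forces
$\dot X$ to be full and $\dot J$ to be a partition. Then there are $A\in\F$ and
a partition $I$ such that, for every $m$, some extension of $p$ forces that
$A\cap m\subseteq\dot X$ and $\dot J(a)=I(a)$ for all $a\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $r$ forces $\dot X$ to be full, then the family of finite $F$ with
$r\Vdash F\not\subseteq\dot X$ is not unavoidable. This gives $A$. The converse
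is a density argument.

(2) Suppose that $r$ forces $\dot X$ to be full, and forces that $\mathcal P_0$
and $\mathcal P_1$ witness the failure of the two alternatives. Choose $A\in\F$
and conditions $r_m\le r$ that force $A\cap m\subseteq\dot X$ and decide
$\dot Z\cap m$. Let $Z^*$ be a limit point of the decided values. By symmetry
assume $A\setminus Z^*\in\F$. This set includes some $F\in\mathcal P_0$, and a
suitable $r_m$ forces $F\subseteq\dot X\setminus\dot Z$, a contradiction.

(3) For each $r\le p$ fix $A_r\in\F$ and conditions $r*m\le r$ that force
$A_r\cap m\subseteq\dot X$ and decide $\dot J(a)$ for $a\le m$. Enumerate a
countable set of conditions closed under these operations, giving $p$ the index
$0$. Let $A^*\in\F$ be almost included in $A_r$ for all $r$ in this set. Choose
$0<k_0<k_1<\cdots$ so that, if $r$ has index below $k_i$ and $m\le k_i$, then
$A^*\setminus k_{i+1}\subseteq A_r$ and $r*m$ has index below $k_{i+1}$.

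Divide the intervals $[k_{2i},k_{2i+2})$ into three infinite classes. The union
of one class belongs to neither P-point. So there are $A\subseteq A^*$ in $\F$
and even numbers $i_0<i_1<\cdots$ such that $A$ misses $k_{i_0}$ and every
$[k_{i_l},k_{i_l+2})$. Put $q_0=p$ and $q_{l+1}=q_l*k_{i_{l+1}}$. By induction,
$q_l$ has index below $k_{i_l+1}$, so
$A\cap[k_{i_l},k_{i_{l+1}})\subseteq A_{q_l}$. Hence $q_l$ forces
$A\cap k_{i_l}\subseteq\dot X$. The decreasing sequence
$\langle q_l\rangle$ determines $I$.
\end{proof}

The next lemma provides the successor step.

\begin{lemma}\label{step}
Let $E$ and $U$ be P-points that are not nearly coherent. There is a proper
forcing $Q$ of size $\mathfrak c$ that adds an unbounded real and forces the
following.
\begin{enumerate}
\item $E$ generates an ultrafilter.
\item $U$ extends to a P-point $U'$ that is not nearly coherent with $E$ and
whose members are full over $(\V,U)$.
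\item There is a partition $L$ with this property: if $W\in\V$ is an ultrafilter
not nearly coherent with $U$ in $\V$, and $B^\circ\in E$, then there is $C\in W$
such that every interval of $L$ that meets $C$ meets $B^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
A condition is a pair $p=(T_p,y_p)$ such that
\begin{itemize}
\item $T_p$ is a nonempty tree of strictly increasing finite sequences of
natural numbers, and every node has an extension with infinitely many immediate
successors,
\item $y_p:T_p\to[\omega]^{<\omega}$ is monotone,
\item for every $t\in T_p$ there is $A\in U$ such that each finite subset of $A$
is included in $y_p(t')$ for some $t'\supseteq t$ in $T_p$.
\end{itemize}
We put $q\le p$ if $T_q\subseteq T_p$ and there is $k$ such that
$y_q(t)\setminus k\subseteq y_p(t)$ for all $t\in T_q$. Let $p^t$ be the
restriction of $p$ to the nodes comparable with $t$. The generic branch $\ell$
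is unbounded over $\V$. Let $L$ be the partition whose intervals begin at $0$
and at the values of $\ell$.

For $p$ in the generic filter $G$ put $Y_p=\bigcup_ny_p(\ell\rest n)$. Then
$q\le p$ implies $Y_q\subseteq^*Y_p$, and each $Y_p$ is full over $(\V,U)$ by
Lemma~\ref{full}(1). Let $U'$ be the filter of sets that almost include some
$Y_p$ with $p\in G$. Call $X$ \emph{large} if $X\cap Y_p$ is full for all
$p\in G$. Members of $U'$ are large. By Lemma~\ref{full}(2) and the directedness
of $G$, every subset of $\omega$ is large or has a large complement.

Say that $r$ \emph{jumps into} $\dot Z$ if there are $t\in T_r$ and $B\in E$
such that, for every $m$, some extension of $r$ forces $B\cap m\subseteq\dot Z$
and has a stem extending $t\conc j$ for some $j\ge m$. Every condition jumps
into $\dot Z$ or into its complement. To see this, take a node $t$ with
infinitely many immediate successors $t\conc j$, decide $\dot Z\cap j$ below
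each of them, and pass to a convergent subsequence of the decided values. If an
extension of $r$ jumps into $\dot Z$, then so does $r$. Hence, for densely many
$p$, either all $r\le p$ jump into $\dot Z$ or all $r\le p$ jump into its
complement.

\begin{claim}
Suppose that $p$ forces $\dot X_0\supseteq\dot X_1\supseteq\cdots$ to be large
and $\dot J$ to be a partition, and that all $r\le p$ jump into $\dot Z$. Let
$N\prec H(\chi)$ be a countable model containing these objects, $E$ and $U$. Let
$W$ be an ultrafilter not nearly coherent with $U$, and let $B^\circ\in E$. Then
there are $B\in E$, $C\in W$ and an $N$-generic $q\le p$ which forces that
\begin{itemize}
\item[(a)] $Y_q\subseteq^*\dot X_n$ for all $n$,
\item[(b)] $B\subseteq\dot Z$,
\item[(c)] $B$ and $Y_q$ are $\dot J$-separated,
\item[(d)] every interval of $L$ that meets $C$ meets $B^\circ$.
\end{itemize}
\end{claim}

The lemma follows from the claim by density; unused data can be taken trivial,
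with $W=E$. The claim gives properness. By (a), every large set is in $U'$, and
$U'$ is a P-point. It extends $U$ because its members are full. Clause (b) gives
(1), clause (c) completes (2), and clause (d) gives (3).

To prove the claim, list the dense open sets in $N$ as $D_0,D_1,\dots$. A
\emph{position} is a decreasing sequence $\bar s=(s_0,\dots,s_n)$ of conditions
in $N$ with $s_0=p$. For each position and each $m$ we fix a position
$\bar s*m=(s_0,\dots,s_n,s)$ in which $s$ decides $\dot J(m)$, as follows.
\begin{itemize}
\item Let $n$ be even. By Lemma~\ref{full}(1) there is $A(\bar s)\in U\cap N$
such that for every $m$ we can take $s\in D_{n/2}$ which forces
$A(\bar s)\cap m\subseteq\dot X_n$ and whose stem $t$ satisfies
$A(\bar s)\cap m\subseteq y_{s_j}(t)$ for all $j\le n$.
\item Let $n$ be odd. There are $t(\bar s)\in T_{s_n}$ and
$B(\bar s)\in E\cap N$ such that for every $m$ we can take $s$ which forces
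$B(\bar s)\cap m\subseteq\dot Z$ and whose stem extends $t(\bar s)\conc j$ for
some $j\ge m$.
\end{itemize}

Enumerate the positions, giving $(p)$ the index $0$. Let $A^*\in U$ and
$B^*\in E$ be pseudo-intersections of $U\cap N$ and $E\cap N$. Choose
$0<k_0<k_1<\cdots$ so that each $[k_i,k_{i+1})$ meets $B^\circ$ and the
following holds whenever $\bar s$ has index below $k_i$ and $m\le k_i$:
\begin{itemize}
\item the index of $\bar s*m$, the entries of the stem of its last condition,
and the points of the interval decided to be $\dot J(m)$ are all below
$k_{i+1}$,
\item $A^*\setminus k_{i+1}\subseteq A(\bar s)$ or
$B^*\setminus k_{i+1}\subseteq B(\bar s)$, whichever applies.
\end{itemize}

Neither $E$ nor $W$ is nearly coherent with $U$. Apply this to the partition cut
at the points $k_{8i}$ and to the partition cut at the points $k_{8i+4}$. We
obtain $A\subseteq A^*$ in $U$, $B\subseteq B^*$ in $E$, and $C\in W$, such that
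at least three intervals $[k_i,k_{i+1})$ lie between any point of $A$ and any
point of $B\cup C$. After removing finitely many points from these sets, we find
indices $i_l$ with $i_{l+1}>i_l+3$ such that
\begin{equation}\label{zones}
A\subseteq\bigcup_{l\text{ even}}[k_{i_l+3},k_{i_{l+1}}),\qquad
B\cup C\subseteq\bigcup_{l\text{ odd}}[k_{i_l+3},k_{i_{l+1}}).
\end{equation}
Write $m_l=k_{i_l}$.

A \emph{play} is a sequence $\sigma=(l_0,\dots,l_n)$ in which $l_0=0$,
$l_{j+1}=l_j+1$ for even $j$, and $l_{j+1}$ is any even number above $l_j$ for
odd $j$. Put $\bar s_\sigma=(p)*m_{l_1}*\dots*m_{l_n}$. Let $s_\sigma$ be the
last condition of this position, and let $t_\sigma$ be its stem. By induction,
$\bar s_\sigma$ has index below $k_{i_{l_n}+1}$. Therefore \eqref{zones} gives
\begin{equation}\label{tails}
A\setminus m_{l_n}\subseteq A(\bar s_\sigma)\ \text{ for even }n,\qquad
B\setminus m_{l_n}\subseteq B(\bar s_\sigma)\ \text{ for odd }n.
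\end{equation}
For odd $n$, the node $t_{\sigma\conc l}$ extends $t(\bar s_\sigma)\conc j$ for
some $j\in[m_l,k_{i_l+1})$. So incomparable plays have incomparable stems.

Let $T_q$ consist of the initial segments of the nodes $t_\sigma$, and put
$$y_q(t)=\bigcup\{A\cap[m_{l_{n-1}},m_{l_n}):\sigma=(l_0,\dots,l_n)
\text{ is a play, $n$ is odd, }t_\sigma\subseteq t\}.$$
If a play is continued by always choosing $l_{j+1}=l_j+1$, then all but finitely
many points of $A$ eventually enter $y_q$. Hence $q$ is a condition. By
\eqref{tails} and the choice of the even moves, $q^{t_\sigma}\le s_\sigma$ for
every $\sigma$; in particular $q\le p$. For each $n$, every branch of $T_q$
passes through some $t_\sigma$ with $\sigma$ of length $n+1$. It follows that
$q$ is $N$-generic, and that the generic branch determines an infinite play
$(l_0,l_1,\dots)$ all of whose conditions $s_\sigma$ are in $G$.

Clauses (a) and (b) now follow from \eqref{zones} and \eqref{tails}. For (c),
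let $a\in Y_q$. Then $a\in[k_{i_l+3},m_{l+1})$, where $l=l_n$ for an even $n$.
The interval $J(m_{l+1})$ lies below $k_{i_{l+1}+1}$. If $l>0$, then $J(m_l)$
lies below $k_{i_l+1}$, so $J(a)$ lies above $m_l$. In either case $J(a)$ misses
$B$, by \eqref{zones}.

For (d), let $c\in C$. Then $c\in[k_{i_{l_n}+3},m_{l_{n+1}})$ for an odd $n$.
For $\sigma=(l_0,\dots,l_n)$, the entries of $t(\bar s_\sigma)$ are below
$k_{i_{l_n}+2}$, and the next value of $\ell$ is at least $m_{l_{n+1}}$. So
$L(c)$ includes $[k_{i_{l_n}+2},k_{i_{l_n}+3})$, which meets $B^\circ$.
\end{proof}

We turn to the iteration. Assume $\CH$ and fix $E$ and $U$ as in
Theorem~\ref{iteration}. Choose complementary sets $\Omega_0\in E$ and
$\Omega_1\in U$. We construct complete Boolean algebras $\A_\alpha$ for
$\alpha\le\omega_2$, each a complete subalgebra of the later ones, together with
names for ultrafilters $U_\alpha$. The algebra $\A_0$ is trivial and $U_0=U$.

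Write $G_\alpha$ for the generic filter, $\V_\alpha$ for $\V[G_\alpha]$, and
$\pi_\alpha$ for the projection onto $\A_\alpha$. For a countable
$N\prec H(\chi)$, let $\gen_\alpha(N)$ be the Boolean value of ``$G_\alpha$ is
$N$-generic''. We maintain four statements.
\begin{itemize}
\item[(I1)] If $\alpha<\omega_2$, then $\A_\alpha$ has a dense subset of size at
most $\aleph_1$.
\item[(I2)] If $\beta<\alpha$, if $N$ contains $\beta$ and the construction up
to $\alpha$, and if $b\in\A_\alpha\cap N$, then
$\pi_\beta(b\wedge\gen_\alpha(N))=\pi_\beta(b)\wedge\gen_\beta(N)$.
\item[(I3)] In $\V_\alpha$, the filter $E_\alpha$ generated by $E$ is an
ultrafilter, and $U_\alpha$ is a P-point not nearly coherent with it.
\item[(I4)] If $\beta<\alpha$, then all members of $U_\alpha$ are full over
$(\V_\beta,U_\beta)$.
\end{itemize}
By (I2), $\A_\alpha$ is proper. Hence $E_\alpha$ is a P-point, and $\CH$ holds
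in $\V_\alpha$ for $\alpha<\omega_2$. By (I4), the ultrafilters $U_\alpha$
increase.

Put $\F_\alpha=E_\alpha\cap U_\alpha$. Given (I3), statement (I4) is equivalent
to the same statement for the filters $\F_\alpha$ and $\F_\beta$. In one
direction, suppose that $X\in\F_\alpha$ includes $B\in E$ and that $\mathcal P$
is unavoidable for $\F_\beta$. Then $\{F\setminus B:F\in\mathcal P\}$ is
unavoidable for $U_\beta$, so $X$ includes a member of $\mathcal P$. In the other
direction, if $Y\in U_\alpha$ and $\mathcal P$ is unavoidable for $U_\beta$,
apply the hypothesis to $Y\cup\Omega_0$ and to the members of $\mathcal P$
included in $\Omega_1$.

At a successor stage, $\A_{\alpha+1}$ is the completion of $\A_\alpha*\dot Q$.
Here $Q$ and $U_{\alpha+1}$ are given by Lemma~\ref{step}, applied in
$\V_\alpha$ to $E_\alpha$ and $U_\alpha$. Statements (I1)--(I4) follow from that
lemma and the transitivity of fullness.

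At a limit stage $\delta$, the algebra $\A_\delta$ is the completion of a forcing
$P_\delta$. Let $\A_{<\delta}=\bigcup_{\beta<\delta}\A_\beta$. If
$\cf\delta>\omega$, we put $P_\delta=\A_{<\delta}\setminus\{0\}$ and
$U_\delta=\bigcup_{\beta<\delta}U_\beta$, and we write $p(\beta)$ for
$\pi_\beta(p)$.

Suppose that $\cf\delta=\omega$. A \emph{thread} is a sequence
$\langle p(\beta):\beta<\delta\rangle$ such that $0\ne p(\beta)\in\A_\beta$ and
$\pi_\beta(p(\gamma))=p(\beta)$ for $\beta<\gamma$. For $b\in\A_{<\delta}$ define
$(p\wedge b)(\beta)=\pi_\beta(p(\gamma)\wedge b)$, where $\gamma\ge\beta$ and
$b\in\A_\gamma$. This is a thread or is identically zero.

\begin{definition}
A condition $p\in P_\delta$ consists of a thread
$\langle p(\beta):\beta<\delta\rangle$ and a sequence
$\langle p[a]:a\in\omega\rangle$ in $\A_{<\delta}$. Writing
$p[F]=\bigwedge_{a\in F}p[a]$, we require the following for cofinally many
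$\beta<\delta$:
\begin{itemize}
\item[$(*)_\beta$] $p(\beta)$ forces that there is $A\in\F_\beta$ such that
$(p\wedge p[F])(\beta)\in G_\beta$ for every finite $F\subseteq A$.
\end{itemize}
We put $q\le p$ if $q(\beta)\le p(\beta)$ for all $\beta$ and, for all but
finitely many $a$, there is $\beta$ with $q(\beta)\wedge q[a]\le p[a]$.
\end{definition}

Identify a nonzero $b\in\A_{<\delta}$ with the condition whose thread is
$\langle\pi_\beta(b):\beta<\delta\rangle$ and whose elements $b[a]$ all equal
$1$. If $b\in\A_\gamma$ and $p(\gamma)\wedge b\ne0$, then the thread $p\wedge b$
with the sequence $\langle p[a]\rangle$ is a condition, because $(*)_\beta$
persists for $\beta\ge\gamma$. It is the greatest lower bound of $p$ and $b$. So
each $\A_\gamma$ is a complete subalgebra of $\A_\delta$, and
$\pi_\gamma(p)=p(\gamma)$.

For $p\in P_\delta\cap G_\delta$ put $Y_p=\{a:p[a]\in G_\delta\}$. If $q\le p$,
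then for some $k$ the condition $q$ forces $Y_q\setminus k\subseteq Y_p$.

\begin{lemma}\label{promise}
The set $Y_p$ is full over $(\V_\beta,\F_\beta)$ for every $\beta<\delta$.
\end{lemma}
\begin{proof}
Let $q\le p$ force that an $\A_\beta$-name $\dot{\mathcal P}$ is unavoidable for
$\F_\beta$, and let $k$ be as above. Choose $\gamma>\beta$ such that $q$
satisfies $(*)_\gamma$. If $A$ is a witness to $(*)_\gamma$, then by (I4) the set
$A\setminus k$ includes a member of $\mathcal P$. So there are a finite
$F\subseteq\omega\setminus k$ and a nonzero $c\le(q\wedge q[F])(\gamma)$ in
$\A_\gamma$ that forces $F\in\dot{\mathcal P}$. The condition
$q\wedge q[F]\wedge c$ forces $F\subseteq Y_p$.
\end{proof}

Call $X\in\V_\delta$ \emph{large} if $X\cap Y_p$ is full over
$(\V_\beta,\F_\beta)$ for all $p\in P_\delta\cap G_\delta$ and all
$\beta<\delta$. The following fusion lemma covers both kinds of limit.

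\begin{lemma}\label{fusion}
Let $\delta$ be a limit ordinal below which \textup{(I1)--(I4)} hold. Let
$N\prec H(\chi)$ be countable and contain the construction up to $\delta$, an
ordinal $\beta<\delta$, and a condition $p\in P_\delta$. Put
$\delta'=\sup(N\cap\delta)$. Then there is $q\in P_{\delta'}$ such that $q\le p$,
$q$ is $N$-generic for $P_\delta$, and $q(\beta)=p(\beta)\wedge\gen_\beta(N)$.

Suppose in addition that $\cf\delta=\omega$, and that $p$ forces
$\dot X_0\supseteq\dot X_1\supseteq\cdots$ to be large and $\dot J$ to be a
partition, where this sequence and $\dot J$ are in $N$. Then $q$ can be chosen to
force that
\begin{itemize}
\item[(a)] $Y_q\subseteq^*\dot X_n$ for all $n$,
\item[(b)] $Y_q$ includes a member of $E$,
\item[(c)] $Y_q\cap\Omega_0$ and $Y_q\cap\Omega_1$ are $\dot J$-separated.
\end{itemize}
\end{lemma}

\begin{proof}
If no names are given, let $\dot X_n=\omega$ and let $\dot J$ be the partition
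into singletons. If $\cf\delta>\omega$, also read $Y_s$ as $\omega$ for
$s\in P_\delta$. Choose $\beta=\alpha_0<\alpha_1<\cdots$ in $N$, cofinal in
$\delta'$, and write $G^n=G_{\alpha_n}$. List the dense open subsets of
$P_\delta$ in $N$ as $D_0,D_1,\dots$. Fix a pseudo-intersection $B\in E$ of
$E\cap N$.

Work in $\V_{\alpha_n}$, and suppose that $p=s_0\ge\dots\ge s_n$ and
$s_n(\alpha_n)\in G^n$. A \emph{fan} for this sequence is a set
$A\in\F_{\alpha_n}$ together with conditions $r_m\le s_n$, for $m\in\omega$, such
that
\begin{itemize}
\item $r_m\in D_n$, $r_m(\alpha_n)\in G^n$, and $r_m$ decides $\dot J(m)$,
\item $r_m$ forces $A\cap m\subseteq\dot X_n\cap Y_{s_0}\cap\dots\cap Y_{s_n}$,
\item $r_m$ forces that $A\cap m\cap\Omega_0$ and $A\cap m\cap\Omega_1$ are
$\dot J$-separated.
\end{itemize}
Fans exist. Indeed, $s_n$ forces the intersection in the second clause to be full
over $(\V_{\alpha_n},\F_{\alpha_n})$. Apply Lemma~\ref{full}(3) to the quotient
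forcing, and use (I3) to shrink $A$ so that its two parts are $I$-separated.
Then strengthen the resulting conditions within the quotient so that they lie in
$D_n$ and force the required statements over $\V$. A fan remains a fan if
finitely many points are removed from $A$.

By recursion on $n$ we define when $G^n$ is \emph{good}. To a good $G^n$ we
attach conditions $s_0\ge\dots\ge s_n$ in $N$, numbers
$0=m_{-1}<m_0<\dots<m_{n-1}$, and a fan $(A_n,\langle r_m\rangle)\in N[G^n]$.
Every object chosen in $N[G^n]$ is the value of the first suitable name in a
fixed enumeration of $N$. We call $G^0$ good if it is $N$-generic and contains
$p(\beta)$, and we attach to it a fan for $(p)$.

Let $G^n$ be good, and work in $N[G^n]$. For each $m$ choose $B_m\in E$ and a
nonzero $c_m\le r_m(\alpha_{n+1})$ in the quotient $\A_{\alpha_{n+1}}/G^n$ such
that $c_m$ forces:
\begin{itemize}
\item[$(\circ)$] there is a fan for $(s_0,\dots,s_n,r_m)$ whose set includes
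$B_m$ and lies above the interval that $r_m$ decides to be $\dot J(m)$.
\end{itemize}
There are $B'\in E$ and an infinite set $M$ such that
$B'\setminus m\subseteq B_m$ for all $m\in M$. To find them, take a
pseudo-intersection $B''\in E$ of the sets $B_m$, and numbers $j_0<j_1<\cdots$
with $B''\setminus j_{i+1}\subseteq B_{j_i}$. Some $B'\subseteq B''$ in $E$
misses $[j_i,j_{i+1})$ for all even $i$ or for all odd $i$; let $M$ consist of
the corresponding $j_i$.

The quotient algebra is atomless, since it adds an unbounded real. In an atomless
algebra, every infinite sequence of nonzero elements has a subsequence with a
disjoint refinement. So, by shrinking $M$ and the $c_m$, we can make the $c_m$
for $m\in M$ pairwise incompatible in the quotient.

Now leave $N[G^n]$. By genericity, $B'$ and all the $c_m$ and $r_m$ belong to
$N$. In particular $B\subseteq^*B'$, so the set
$$M'=\{m\in M:m>m_{n-1}\text{ and }B\setminus m\subseteq B_m\}$$
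is infinite. We call $G^{n+1}$ good if it is $N$-generic, $G^n$ is good, and
$c_m\in G^{n+1}$ for some $m\in M'$. This $m$ is unique. We put $m_n=m$ and
$s_{n+1}=r_m$, and we choose the next fan in $N[G^{n+1}]$ as in $(\circ)$. Note
that $\min A_n\ge n$.

Let $q(\alpha_n)$ be the Boolean value of ``$G^n$ is good''. Let $q[a]$ be the
value of ``$G^{a+1}$ is good and $a\in A_n\cap m_n$ for some $n\le a$''. Suppose
that $G^n$ is good and $m\in M'$. By (I2), the element
$c_m\wedge\gen_{\alpha_{n+1}}(N)$ is nonzero in the quotient, and it forces that
$G^{n+1}$ is good and $m_n=m$. This has two consequences. First,
$\pi_{\alpha_n}(q(\alpha_{n+1}))=q(\alpha_n)$, so the $q(\alpha_n)$ determine a
thread. Second, since $M'$ is infinite, $A_n$ witnesses $(*)_{\alpha_n}$. Thus
$q\in P_{\delta'}$, the value of $q(\beta)$ is as required, and $q$ forces
\begin{equation}\label{pieces}
Y_q=\bigcup_n(A_n\cap m_n).
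\end{equation}

Suppose that a nonzero $e\le q(\alpha_n)$ in $\A_{\alpha_n}$ decides $s_n=s$ and
$m_{n-1}=m$. We show that $q\wedge e\le s$. For $j\ge n$, a good $G^j$ containing
$e$ contains $s_j(\alpha_j)\le s(\alpha_j)$. Hence
$q(\alpha_j)\wedge e\le s(\alpha_j)$. This suffices if $\cf\delta>\omega$, because
then $s=s(\alpha_j)$ for large $j$.

If $\cf\delta=\omega$, let $a\ge m$, and choose $j>a,n$ with
$s[a]\in\A_{\alpha_j}$. Let $G^j$ be good and contain $e\wedge q[a]$. Then
$a\in A_i\cap m_i$ for some $i$ with $n\le i<j$. By the definition of a fan,
$s_{i+1}$ forces $a\in Y_s$. So $s_j(\alpha_j)\le s[a]$, and $s[a]\in G^j$. This
shows that $q(\alpha_j)\wedge e\wedge q[a]\le s[a]$, as required.

It follows that $q\le p$ and that $q$ forces every $s_n$ into $G_\delta$. Since
$s_{n+1}\in D_n\cap N$, the condition $q$ is $N$-generic. Clause (a) follows from
\eqref{pieces}. For (b), we have
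$B\setminus m_n\subseteq B_{m_n}\subseteq A_{n+1}$ for all $n$, so
$B\setminus m_0\subseteq Y_q$. For (c), separation holds within each piece
$A_n\cap m_n$. No interval of $J$ meets two pieces, because $A_{n+1}$ lies above
$J(m_n)$.
\end{proof}

\begin{lemma}
Statements \textup{(I1)--(I4)} hold at every limit stage $\delta$.
\end{lemma}

\begin{proof}
Statement (I2) follows from Lemma~\ref{fusion}. Indeed, if $G_\beta$ is
$N$-generic and contains $\pi_\beta(b)$, then some $p\le b$ in $P_\delta\cap N$
has $p(\beta)\in G_\beta$.

Let $\cf\delta>\omega$. The condition $q$ of Lemma~\ref{fusion} forces every real
with a name in $N$ to lie in $\V_{\delta'}$. So every real of $\V_\delta$ appears
at an earlier stage, and (I1), (I3) and (I4) follow from the induction
hypothesis.

Let $\cf\delta=\omega$. Let $\mathcal G$ be the filter of sets that almost
include some $Y_p$ with $p\in P_\delta\cap G_\delta$. Its members are large by
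Lemma~\ref{promise}, and every large set belongs to it by
Lemma~\ref{fusion}(a). Suppose that $Z\subseteq\Omega_i$. Then $\omega\setminus Z$
or $\omega\setminus(\Omega_i\setminus Z)$ is large. This follows from
Lemma~\ref{full}(2), since $G_\delta$ is directed and fullness over a later model
implies fullness over an earlier one. So $\mathcal G$ induces ultrafilters on
$\Omega_0$ and on $\Omega_1$. By Lemma~\ref{fusion}(b), the first is generated by
$E$. We define $U_\delta$ to be the ultrafilter on $\omega$ generated by the
second, so that $\F_\delta=\mathcal G$. Clauses (a) and (c) of
Lemma~\ref{fusion} now give (I3), and Lemma~\ref{promise} gives (I4).

It remains to check (I1). For $\gamma<\delta$ fix a dense subset of $\A_\gamma$ of
size at most $\aleph_1$, and let $\Sigma_\gamma$ be the $\sigma$-complete
subalgebra that it generates. By $\CH$, $|\Sigma_\gamma|\le\aleph_1$. Suppose that
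$N$ contains the sequence of these dense sets. For $\gamma\in N\cap\delta$ and
$b\in\A_\gamma\cap N$, the elements $\gen_\gamma(N)$ and $b\wedge\gen_\gamma(N)$
are countable Boolean combinations of members of the dense set, so they lie in
$\Sigma_\gamma$.

In the proof of Lemma~\ref{fusion}, each $q(\alpha_n)$ and each $q[a]$ is
obtained, for some $j$, by countable Boolean operations from elements of
$\A_{\alpha_j}\cap N$, and lies below $\gen_{\alpha_j}(N)$. Here we use that names
were chosen by a fixed enumeration, and that the test
$B\setminus m\subseteq B_m$ depends only on which member of $N$ the set $B_m$ is.
So these elements lie in $\bigcup_\gamma\Sigma_\gamma$. By $\CH$, only $\aleph_1$
conditions $q$ arise in this way, and they are dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iteration}]
Let $\V^*=\V_{\omega_2}$ and $U^*=U_{\omega_2}$. The forcing is proper by (I2).
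To verify the $\aleph_2$-cc, let $b_\xi\in P_{\omega_2}$ for $\xi<\omega_2$. If
$\cf\xi=\omega_1$, then $\pi_\xi(b_\xi)$ has an extension $d_\xi$ in the fixed
dense subset of some $\A_\gamma$ with $\gamma<\xi$. By Fodor's lemma and (I1),
$d_\xi$ has a constant value $d$ on a stationary set. If $\xi<\eta$ belong to this
set and $b_\xi\in\A_\eta$, then $0\ne d\wedge b_\xi\le\pi_\eta(b_\eta)$. So $b_\xi$
and $b_\eta$ are compatible.

Any $\aleph_1$ reals of $\V^*$ lie in some $\V_\alpha$ with $\alpha<\omega_2$. That
model satisfies $\CH$, and the next step adds an unbounded real. Hence
$\mathfrak d=\mathfrak c=\aleph_2$. Together with (I3) and (I4), this gives (1)
and (2).

For (3), let $W\in\V^*$ be an ultrafilter. For each $\beta<\omega_2$, the
membership in $W$ of the $\aleph_1$ subsets of $\omega$ in $\V_\beta$ is decided by
some $G_\gamma$, where $\gamma<\omega_2$ can be chosen in $\V$. So there is a
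stationary set $S$ of ordinals $\alpha$ of cofinality $\omega_1$ such that
$W_\alpha=W\cap\V_\alpha$ belongs to $\V_\alpha$.

Suppose that, for some $\alpha\in S$, the ultrafilters $W_\alpha$ and $U_\alpha$
are not nearly coherent in $\V_\alpha$. Let $L$ be the partition added at stage
$\alpha$. Given $B\in E$, take $C\in W_\alpha$ as in Lemma~\ref{step}(3). Every
member of $W$ meets $C$, so it is not $L$-separated from $B$. Thus $W$ is nearly
coherent with $E$.

Otherwise, for each $\alpha\in S$ some partition witnesses the near coherence of
$W_\alpha$ and $U_\alpha$, and this partition lies in $\V_\beta$ for some
$\beta<\alpha$. By Fodor's lemma and $\CH$ in $\V_\beta$, a single partition works
for unboundedly many $\alpha$. It witnesses that $W$ is nearly coherent with
$U^*$.
\end{proof}

We do not know whether the Q-point in Theorem~\ref{mainB} can be made selective,
or whether one random real can destroy the Borel conjecture.

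\begin{thebibliography}{99}

\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah, \emph{Set Theory: On the Structure
of the Real Line}, A~K~Peters, 1995.

\bibitem{BRS} T.~Bartoszy\'nski, A.~Ros{\l}anowski and S.~Shelah, \emph{Adding one
random real}, J. Symbolic Logic 61 (1996), 80--90.

\bibitem{BRS2} T.~Bartoszy\'nski, A.~Ros{\l}anowski and S.~Shelah, \emph{After all,
there are some inequalities which are provable in ZFC}, J. Symbolic Logic 65
(2000), 803--816.

\bibitem{BD} J.~Baumgartner and P.~Dordal, \emph{Adjoining dominating functions},
J. Symbolic Logic 50 (1985), 94--101.

\bibitem{Bell} M.~Bell, \emph{On the combinatorial principle $P(\mathfrak c)$},
Fund. Math. 114 (1981), 149--157.

\bibitem{NCF} A.~Blass, \emph{Near coherence of filters, I: Cofinal equivalence of
models of arithmetic}, Notre Dame J. Formal Logic 27 (1986), 579--591.

\bibitem{Blass} A.~Blass, \emph{Combinatorial cardinal characteristics of the
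continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BS} A.~Blass and S.~Shelah, \emph{There may be simple $P_{\aleph_1}$- and
$P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed},
Ann. Pure Appl. Logic 33 (1987), 213--243.

\bibitem{BS3} A.~Blass and S.~Shelah, \emph{Near coherence of filters, III: A
simplified consistency proof}, Notre Dame J. Formal Logic 30 (1989), 530--538.

\bibitem{BNF} P.~Borodulin-Nadzieja and B.~Farkas, \emph{Cardinal coefficients
associated to certain orders on ideals}, Arch. Math. Logic 51 (2012), 187--202.

\bibitem{BNP} P.~Borodulin-Nadzieja and G.~Plebanek, \emph{On sequential properties
of Banach spaces, spaces of measures and densities}, Czechoslovak Math. J. 60
(2010), 381--399.

\bibitem{BH} J.~Brendle and M.~Hru\v s\'ak, \emph{Countable Fr\'echet Boolean
groups: an independence result}, J. Symbolic Logic 74 (2009), 1061--1068.

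\bibitem{JS} H.~Judah and S.~Shelah, \emph{Q-sets, Sierpi\'nski sets, and rapid
filters}, Proc. Amer. Math. Soc. 111 (1991), 821--832.

\bibitem{Mild} H.~Mildenberger, \emph{Exactly two and exactly three near-coherence
classes}, J. Math. Log. 24 (2024).

\bibitem{Miller} A.~W.~Miller, \emph{There are no Q-points in Laver's model for the
Borel conjecture}, Proc. Amer. Math. Soc. 78 (1980), 103--106.

\bibitem{Paw} J.~Pawlikowski, \emph{Why Solovay real produces Cohen real}, J.
Symbolic Logic 51 (1986), 957--968.

\bibitem{Roitman} J.~Roitman, \emph{Adding a random or a Cohen real: topological
consequences and the effect on Martin's axiom}, Fund. Math. 103 (1979), 47--60;
correction, Fund. Math. 129 (1988), 141.

\bibitem{Shelah} S.~Shelah, \emph{Proper and Improper Forcing}, second edition,
Springer, 1998.

\end{thebibliography}
\end{document}
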